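# Orientations and virtual classes for open $r$-spin surfaces in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessler and Zhao proved that the open Witten bundle is canonically relatively oriented over their point-insertion moduli space in genus 0, and in genus 1 away from the locus where its rank jumps. We prove the orientation theorem in every genus, with no locus removed. We then construct a virtual class in every genus. For the theory with all $\lfloor r/2\rfloor$ boundary states it is an absolute homology class, so it defines open $r$-spin intersection numbers for all $r$ and all $g$.

## 1. Introduction

Fix $r\ge2$, a level $0\le\mathfrak h\le\lfloor r/2\rfloor-1$, and a genus $g$ (the genus of the doubled surface). Fix internal twists $a_1,\dots,a_l\in\{0,\dots,r-1\}$ and boundary twists $b_1,\dots,b_k\in\{r-2,r-4,\dots,r-2-2\mathfrak h\}$. Let $\widetilde M$ be the glued moduli space of [TZ1], recalled in §2. Its real dimension, and the virtual rank of its Witten complex $\mathbb W=(R\pi_*J)_+$, are
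$$n=3g-3+k+2l,\qquad \rho=\frac{2\sum a_i+\sum b_j+(g-1)(r-2)}{r}.$$

### Previous results

- For $r=2$, orientations and intersection numbers exist in all genera, by work of Pandharipande, Solomon and Tessler [PST, Te].
- For general $r$, Buryak, Clader and Tessler [BCT] treated disks with boundary twists $r-2$.
- The main theorem of Tessler and Zhao [TZ1] gives a canonical relative orientation of $\mathbb W^{\oplus(2d+1)}\oplus\bigoplus\mathbb L_i^{\oplus d_i}$ over $\widetilde M$ for $g=0$. For $g=1$ it gives one over the complement of the dimension-jump locus.
- Tessler and Zhao defined intersection numbers for $g=0$ and all $\mathfrak h$ [TZ2], and for $g=1$, $\mathfrak h=0$ [TZ3].

The 2026 paper [TZ3] lists as open problems both $g>1$ and the case of several boundary states in genus one. The 2026 survey [GKT] notes that no virtual class has been constructed in the open setting.

### New results

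**Theorem A.** For all $r,\mathfrak h,g$, the line $\det\mathbb W$ glues to a real line bundle on all of $\widetilde M$, and it is canonically oriented relative to $\widetilde M$. Hence so is the determinant of $\mathbb W^{\oplus(2d+1)}\oplus\bigoplus_i\mathbb L_i^{\oplus d_i}$, for all $d,d_i\ge0$.

The boundary of $\widetilde M$ has three kinds of faces: contracted boundaries, Ramond boundary nodes, and Neveu–Schwarz (NS) boundary nodes whose illegal twist exceeds $2\mathfrak h$. Let $X$ be the compact quotient of $\widetilde M$ that identifies the $r$ ways of gluing the spin structure at a contracted boundary (§2.3). Let $\partial_+X$ be the union of the faces of the third kind.

**Theorem B.** For all $r,\mathfrak h,g$ there is a virtual class
$$[X]^{\rm vir}\in H^{BM}_{n-\rho}(X\setminus\partial_+X;\mathbb Q),$$
independent of auxiliary choices, with the following properties.

1. On the open subset of $X\setminus\partial_+X$ where $H^0(S)=0$ and there is no Ramond boundary node or contracted boundary, $\mathbb W$ is a vector bundle, and $[X]^{\rm vir}$ restricts to the Poincaré dual of its Euler class.
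2. If $\mathfrak h=\lfloor r/2\rfloor-1$, then $\partial_+X=\emptyset$. So $[X]^{\rm vir}\in H_{n-\rho}(X;\mathbb Q)$, and in every genus we obtain rational numbers
$$\Big\langle\prod_i\tau^{a_i}_{d_i}\prod_j\sigma^{b_j}\Big\rangle_g=\int_{[X]^{\rm vir}}\prod_i c_1(\mathbb L_i)^{d_i}.$$

These numbers are not all zero in positive genus.

**Proposition C.** For $\mathfrak h=\lfloor r/2\rfloor-1$ we have $\langle\tau^0_1\rangle_1=\pm\frac12\lfloor r/2\rfloor$.

For smaller $\mathfrak h$, we obtain the orientation and a class relative to $\partial_+X$, but not numbers. Our treatment of contracted boundaries differs from the positivity condition of [TZ2]. We do not compare our numbers with those of [TZ2, TZ3], and we do not prove the wave-function conjecture discussed in [TZ3]. For $g\le1$ our orientation agrees with that of [TZ1] up to a sign on each connected component; we do not track these signs.

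### Sources of the methods

Comparing determinant lines through a trivialization along the boundary is a standard idea in open and real Gromov–Witten theory [FOOO, GZ]. We give an algebraic version that works directly on nodal curves. The virtual class is a real, finite-dimensional form of Witten's equation [Wi], whose closed versions are in [PV, FJR, CLL]. The use of residues at Ramond nodes is inspired by Polishchuk's proof of Ramond vanishing [Po]. For $r=2$, cancelling contracted boundaries by reversing the grading goes back to Solomon and Tessler (see [Te]).

The main new ingredient is in §4. We close up the Ramond and contracted faces using sections that jump at the node, subject to an inequality on residues.

## 2. The moduli spaces

The facts in §§2.1–2.2 are from [TZ1, §§2 and 4], where the moduli spaces and the identification of their faces are constructed in all genera. We work on coarse curves and push all sheaves forward to them. A subscript $+$ denotes the part fixed by conjugation.

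### 2.1. Graded surfaces

A graded $r$-spin surface has a double $C$ with a conjugation and a chosen half $\Sigma$. It carries a real rank-one torsion-free sheaf $S$ with a map $S^{\otimes r}\to\omega_C$. If $C$ is smooth, this map identifies
$$S^{\otimes r}=\omega_C\Big(-\sum a_i(z_i+\bar z_i)-\sum b_jx_j\Big).$$
Put $J=\mathcal Hom(S,\omega_C)$. The line $\mathbb L_i$ is the cotangent line at $z_i$.

The grading orients the real part of $J$ along $\partial\Sigma$, away from special points. A boundary marking or half-node is *legal* if this orientation does not extend across it. All boundary markings are legal. On a smooth connected surface,
$$\frac{2\sum a_i+\sum b_j-2g+2}{r}\ \text{ is an integer congruent to $k$ mod 2.}\tag{1}$$

Stable graded surfaces form a compact orbifold with corners, obtained by cutting the real locus of the closed $r$-spin moduli space along the divisors of real nodes. Internal nodes occur in codimension two. Each real node contributes a boundary coordinate $s\ge0$, and the family near that node is $xy=s^r$. There are three kinds of real node.

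**NS boundary nodes.** Here $x,y$ are real. One half-node is legal. The other is illegal and has even twist at most $r-2$. Writing $x=\xi^r$, $y=\eta^r$, $s=\xi\eta$, the sheaf $J$ is locally isomorphic to the module generated by $\xi^j$ and $\eta^{r-j}$, for some $0<j<r$. On the nodal curve, $S$ and $J$ are pushed forward from the normalization, and no gluing datum is needed. Call the node *low* if its illegal twist is at most $2\mathfrak h$, and *high* otherwise.

**Ramond boundary nodes.** These occur only for odd $r$. Here $x,y$ are real, and $S$ has a real local frame $e$ with $e^r=dx/x$.

**Contracted boundaries.** Here conjugation exchanges $x$ and $y$, and $S$ has a real local frame $e$, positive for the grading, with $e^r=i\,dx/x$. Given the normalization, the gluing and grading at the node amount to the value of $e$ at the half-node in $\Sigma$. The possible values form a $\mu_r$-torsor.

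We call nodes of the last two kinds *real Ramond nodes*.

### 2.2. Point insertion

Let $M$ be the compact orbifold with corners of $(r,\mathfrak h)$-surfaces. Such a surface is a collection of stable graded surfaces, some of whose markings are paired. Each pair consists of an internal marking of twist $a\le\mathfrak h$ and a boundary marking of twist $r-2-2a$. The unpaired markings are labelled and have the prescribed twists. The graph formed by the components and the pairs is connected, and $g$ is its first Betti number plus the sum of the genera. A genus-zero component with no unpaired marking must have at least three markings.

A *bubble* is an irreducible disk component whose only special points are a paired internal marking and a legal half-node. On a bubble, both $S$ and $J$ are $\mathcal O(-1)$.

Take a low node whose legal side is not a bubble. *Point insertion* normalizes it, attaches a bubble at the illegal half-node, and pairs the internal marking of the bubble with the old legal half-node. This identifies two faces of $M$, and $\widetilde M$ is the resulting quotient.

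Insertions at different nodes commute. Thus each point of $\widetilde M$ has a unique representative without bubbles, and its other representatives come from inserting at any subset of its low nodes. Their plumbing charts are orthants, which fit together into a chart
$$U_0\times(-1,1)^{L}\times[0,1)^{H}\times[0,1)^{R}.$$
Here $L,H,R$ are the sets of low, high and real Ramond nodes. The ball $U_0$ parametrizes deformations of the normalization at all real nodes. So $\widetilde M$ is a topological orbifold with boundary.

Bubbles have no cohomology and no unpaired markings. Hence $\det\mathbb W$ and the $\mathbb L_i$ descend to $\widetilde M$.

### 2.3. The space $X$

Form $X$ from $\widetilde M$ by forgetting the value of $e$ at each contracted boundary. The isotropy group of a point is the finite automorphism group of the surface with these values forgotten. Gluing the charts for the different values of $e$ gives charts
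$$U=U_0\times(-1,1)^L\times[0,1)^H\times\prod_{q\in R}Y_q.\tag{2}$$
For a Ramond boundary node, $Y_q=[0,1)$. For a contracted boundary, fix a reference value $e_0$. Then $Y_q$ is the star $\mu_r\cdot[0,1)\subset\mathbb C$, whose ray through $\zeta$ corresponds to $e=\zeta e_0$.

An *orthant* of $U$ is a choice of a sign for each low node and a ray in each $Y_q$. The space $X$ is a compact orbispace, and the $\mathbb L_i$ descend to it. Its subset $\partial_+X$ consists of the surfaces with a high node.

## 3. Proof of Theorem A

For a real coherent sheaf $F$, let $\operatorname{or}(F)$ be the set of orientations of
$$\det H^0(F)_+\otimes(\det H^1(F)_+)^{-1}.$$
These determinant lines form line bundles in flat families and are multiplicative in exact sequences [KM].

### 3.1. Twisting by a positive line bundle

**Lemma 1.** Let $C$ be a real nodal curve, possibly disconnected, with a chosen half $\Sigma$. Suppose that all nodes are real and that every irreducible component contains a real point. Let $F$ be a real rank-one torsion-free sheaf. Let $P$ be a real line bundle whose real part is oriented along the whole real locus. Then there is a canonical bijection
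$$\kappa:\operatorname{or}(F)\to\operatorname{or}(F\otimes P).$$
It is continuous in flat families in which the orientation of $P$ is continuous. It is compatible with disjoint unions and with pushforward from the normalization at boundary nodes.

*Proof.* Choose an effective real divisor $D$, supported at non-real points and meeting every irreducible component. Then $C\setminus D$ is affine. So real sections of $P$ over $C\setminus D$ generate the fibres, and real regular functions separate real points. By Stone–Weierstrass, some real section $f$ is positive along the whole real locus. After enlarging $D$, we have $f\in H^0(P(D))_+$ and $H^1(P(D))=0$.

Consider the injections
$$F\xrightarrow{\ f\ }F\otimes P(D)\longleftarrow F\otimes P.$$
Both cokernels have finite length and are supported off the real locus. For such a sheaf $K$ we have $H^0(C,K)_+=H^0(\Sigma,K)$, which is a complex vector space. The complex orientations of the two cokernels define $\kappa$.

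Since $H^1(P(D))=0$, the section $f$ extends to nearby members of a family, and it stays positive. The cokernels then form flat families, so the construction is continuous.

For fixed $D$, the positive sections form a convex set, so $\kappa$ does not depend on $f$. Enlarging $D$ extends both cokernels by the same complex vector space, so $\kappa$ does not depend on $D$. The compatibilities follow by restricting or pulling back $f$ and $D$. ∎

### 3.2. The orientation of $M$

Let $Q=\omega_C^{\otimes2}\big(\sum(z_i+\bar z_i)+\sum x_j\big)$, where the sums include the paired markings. By stability, $H^1(Q)=0$.

We use the standard identification of $H^0(Q)_+$ with the logarithmic cotangent space of $M$ at a curve without internal nodes [ACG]. Suppose there is a single node, at the boundary, and let $\hat Q$ be the corresponding sheaf on the normalization, with both half-nodes marked. Then $H^0(\hat Q)_+\subset H^0(Q)_+$ is the cotangent space of the face. The form $ds/s$ corresponds to a differential with leading term $c\,(dx/x)^2$ at the node, for a universal constant $c\neq0$. Fix the sign of the identification so that $c>0$.

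Call a real quadratic differential *positive* at a boundary point if it is a positive multiple of $dx^2$ in a real coordinate $x$. This orients the real part of $Q$ away from the boundary markings. At a marking the local frame is $dx^2/x$, so the orientation does not extend across it.

The grading of $J$ fails to extend at exactly the same points. Hence, on a smooth surface, the real part of $J\otimes Q^{-1}$ is oriented along the entire boundary. Lemma 1 gives
$$o:\operatorname{or}(T^*M)=\operatorname{or}(Q)\longrightarrow\operatorname{or}(J).$$
This involves no choices, so it is invariant under isomorphisms and relabellings. It extends uniquely to all of $M$, because the nodal locus consists of the boundary and strata of codimension at least two.

### 3.3. The orientation at an NS boundary node

Let $C$ have exactly one node, an NS boundary node. Let $\hat C$ be its normalization, with Serre-dual bundle $\hat J$. Let $h$ be the illegal half-node, and let $x$ be the coordinate on its branch.

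The orientations of $\hat J$ and $\hat Q(h)$ both extend across $h$, and both fail to extend across the legal points. So Lemma 1 gives
$$\hat\kappa:\operatorname{or}(\hat Q(h))\to\operatorname{or}(\hat J)=\operatorname{or}(J).$$

**Lemma 2.** Let $w$ be a nonzero element of $\det H^0(\hat Q)_+$. Let $\alpha\in H^0(C,Q)_+$ and $\beta\in H^0(\hat C,\hat Q(h))_+$ both have leading term $(dx/x)^2$ at $h$. Then
$$o(\alpha\wedge w)=\hat\kappa(\beta\wedge w).$$

*Proof.* Work in the family $xy=s^r$ near $C$. Define two real sections
$$p=\{x=\epsilon\},\qquad \gamma=\{x=s^j,\ y=s^{r-j}\},$$
where $\epsilon>0$ is small and $j$ is as in §2.1. Take $s$ so small that $s^j<\epsilon$.

For $s>0$ and $z$ in the boundary arc $[\gamma,p]$, put $F_z=Q(p-z)$. Orient its real part by positive quadratic differentials outside $[z,p]$, and by negative ones inside. This orientation extends across $z$ and $p$, and it is continuous in $z$, including at $z=p$. Lemma 1 gives a continuous family
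$$\kappa_z:\operatorname{or}(F_z)\to\operatorname{or}(J),\qquad\kappa_p=o.$$

*Step 1: $\kappa_\gamma$ extends to $s=0$ as the map of Lemma 1.* Multiplication by $\xi^{r-j}-\eta^j$ sends $\xi^j$ to $x-s^j$, and sends $\eta^{r-j}$ to $s^{r-j}-y$. So $J$ is locally isomorphic to the ideal $I_\gamma$ of $\gamma$. The complexified total space is normal. Therefore, with $F_\gamma=Q(p)\otimes I_\gamma$, the sheaf $P=\mathcal Hom(F_\gamma,J)$ is a real line bundle and $J=F_\gamma\otimes P$.

At $s=0$, the sheaf $F_\gamma$ is the pushforward of $\hat Q(p)$. Its orientation is reversed on the arc $0<x<\epsilon$, so it extends across $h$. The orientation of $\hat J$ also extends across $h$. Thus a real frame of $P$ at the node has the same sign for $x>0$ as for $x<0$.

Near the node, the real locus of the family consists of the two quadrants $x,y\ge0$ and $x,y\le0$, times the other parameters. The frame therefore has the same sign on both quadrants. So the orientation of $P$ extends continuously over the node, and Lemma 1 applies to the whole family.

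*Step 2: sliding $z$ from $p$ to $\gamma$.* Put $V=H^0(Q(p))_+$. Let $\ell_z:V\to\mathbb R$ be evaluation at $z$ in the frame $(\epsilon-x)^{-1}(dx/x)^2$. Since $H^1(F_z)=0$, the functional $\ell_z$ is nonzero, with kernel $H^0(F_z)_+$. Define $\Theta:\operatorname{or}(V)\to\operatorname{or}(J)$ by
$$\Theta(v\wedge w')=\kappa_z(w')\qquad\text{for }\ell_z(v)>0,\quad 0\ne w'\in\det\ker\ell_z.$$
By continuity, $\Theta$ does not depend on $z$. The descriptions with $z=p$ and $z=\gamma$ both extend to $s=0$, so they agree there.

At $s=0$, choose $\beta_\epsilon\in H^0(\hat Q(p))_+$ with value 1 at $p$ in the frame $dx^2/(x(x-\epsilon))$. Then
$$\ell_p(\alpha)=0,\quad\ell_\gamma(\alpha)>0,\qquad\ell_\gamma(\beta_\epsilon)=0,\quad\ell_p(\beta_\epsilon)<0.$$
Evaluating $\Theta$ on $\alpha\wedge\beta_\epsilon\wedge w=(-\beta_\epsilon)\wedge\alpha\wedge w$ in the two ways gives
$$\kappa_\gamma(\beta_\epsilon\wedge w)=o(\alpha\wedge w).$$

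*Step 3.* On $\hat C$, let $\epsilon\to0$. The positive frame $dx^2/(x(x-\epsilon))$ of $\hat Q(p)$ tends to the positive frame $(dx/x)^2$ of $\hat Q(h)$. The continuity in Lemma 1 gives $\kappa_\gamma(\beta_\epsilon\wedge w)=\hat\kappa(\beta\wedge w)$. ∎

Nothing in this proof depends on whether the node is separating.

### 3.4. Gluing

Compare generic points of two faces related by point insertion. Their normalizations, with the distinguished illegal point $h$, differ only by a bubble.

On the bubble, $\hat Q$ and $\hat J$ are both $\mathcal O(-1)$. Their ratio has a nowhere-vanishing positive section, so Lemma 1 gives the identity of the trivial determinant line there. By Lemma 2, $o$ induces the same relative orientation on the two faces.

The number $\nu$ of pairs differs by one between the two sides. Hence $(-1)^\nu o$ induces opposite relative orientations on the two faces, and so it extends across the common wall in $\widetilde M$. The remaining points of the walls have codimension at least two, so it extends over all of $\widetilde M$.

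Finally, $(\det\mathbb W)^{\otimes2d}$ and the complex lines $\mathbb L_i$ are canonically oriented. This proves Theorem A. ∎

## 4. Proof of Theorem B

For $m\in X$, let $C'_m$ be the normalization of its curve at the real Ramond nodes. Let $S',J'$ be the pullbacks of $S,J$, and write $q',q''$ for the preimages of a real Ramond node $q$. Up to bubbles, these data do not depend on the representative of $m$.

### 4.1. Obstruction bundles

An *obstruction datum* is a complex vector bundle $E\to X$, regarded as an oriented real bundle with a metric, together with real-linear maps
$$\iota_m:E_m\to\Omega^{0,1}(C'_m,S')_+.$$
We require three things.

- The forms are smooth on fibres, continuous on the universal curve over $M$, and compatible with the identifications defining $X$.
- They vanish on bubbles. Their support in the universal curve misses the nodes and the real locus.
- For every $m$, the pairing $(v,f)\mapsto\frac1{2\pi i}\int_{C'_m}\iota(v)\wedge f$ induces an injection
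$$H^0(C'_m,J')_+\hookrightarrow E_m^\vee.\tag{3}$$

The pairing is real because conjugation reverses the orientation of $C'_m$. By Serre duality, (3) is equivalent to the surjectivity of
$$E_m\to H^1\Big(C'_m,\,S'\big(-\textstyle\sum_q(q'+q'')\big)\Big)_+.\tag{4}$$

**Lemma 3.** Obstruction data exist.

*Proof.* By Pardon's theorem [Pa, Theorem 1.1], a compact orbispace has a complex vector bundle $V$ whose fibres are nonzero multiples of the regular representations of the isotropy groups.

Fix $m$, with isotropy group $G$. Sections of $J'$ vanish on bubbles. So there is a finite-dimensional $G$-invariant space of real forms, with the required supports, that detects every nonzero element of $H^0(J')_+$. This space is an equivariant quotient of $V_m^{\oplus N}$ for some $N$.

Away from neighbourhoods of the nodes and bubbles, the plumbed curves in all orthants of (2) come from one family over $U_0$. We can therefore extend the forms over the chart. Average over $G$, and multiply by an invariant cutoff function equal to 1 near $m$.

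Condition (4) holds near $m$. Indeed, for each subset $T\subset R$, its analogue for the normalization at $T$ holds at $m$. That analogue is an open condition on the locus where the nodes in $T$ persist. Now take the direct sum over a finite cover of $X$. ∎

We need one standard fact about families. Let $F$ be a flat family of real rank-one torsion-free sheaves, with $F$-valued forms $\iota$ supported as above. Suppose $E\to H^1(F)_+$ is onto in each fibre. Then
$$A_F=\{(u,v):u\text{ is a real section of }F,\ \bar\partial u=\iota(v)\}$$
is a vector bundle, and the complex $A_F\to E$, $(u,v)\mapsto v$, computes $R\Gamma(F)_+$.

To see this, choose locally on the base a real divisor $D$ of smooth points, away from the supports, with $H^1(F(D))=0$. For $p$ in the supports, the map $H^0(F(D+p))\to F(p)|_p$ is onto. A continuous splitting is a Cauchy kernel. It solves $\bar\partial u=\iota(v)$, with poles allowed on $D$, continuously in the parameters. Such solutions therefore form a vector bundle isomorphic to $E\oplus H^0(F(D))_+$. The space $A_F$ is the kernel of the map taking polar parts along $D$. That map is onto because $E\to H^1(F)_+$ is onto.

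### 4.2. The thickened space and the Witten section

Let $u$ be a real section of $S'$ with $\bar\partial u=\iota(v)$. Then $u^r$ is a $(1,0)$-form, meromorphic near the half-nodes. For each real Ramond node put
$$\Phi_q(u)=-\operatorname{Res}_{q'}u^r-\operatorname{Res}_{q''}u^r\in\mathbb R.$$
Define
$$\mathcal A=\{(m,u,v):\ v\in E_m,\ \ \bar\partial u=\iota_m(v)\text{ on }C'_m,\ \ \Phi_q(u)\ge0\text{ for all }q\}.$$
The topology is given by convergence of $m$ and $v$, and locally uniform convergence of $u$ away from nodes and bubbles.

On a bubble, $u$ is a holomorphic section of $\mathcal O(-1)$, so it vanishes. Hence $\mathcal A$ is well defined over $X$. A section that descends to the nodal curve has $\Phi_q=0$. Thus $\mathcal A$ contains the ordinary solutions, together with solutions that jump at real Ramond nodes.

The map $S^{\otimes r}\to\omega$ makes $u^{r-1}$ a section of $J'$. Define $\tau(u)\in E_m$ by
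$$\langle v',\tau(u)\rangle=\frac1{2\pi i}\int_{C'_m}\iota(v')\wedge u^{r-1}\qquad(v'\in E_m).$$
The *Witten section* of $E$ over $\mathcal A$ is the continuous section
$$\mathfrak s(m,u,v)=v+\tau(u).$$

**Lemma 4.** The zero set of $\mathfrak s$ is exactly $X=\{u=0,\ v=0\}$.

*Proof.* We have $d(u^r)=r\,\iota(v)\wedge u^{r-1}$. The form $u^r$ has no pole at NS half-nodes, and its residues cancel at internal Ramond nodes. Stokes' theorem on the normalization gives
$$\langle v,\tau(u)\rangle=\frac1r\sum_q\Phi_q(u)\ge0.$$
Hence $|\mathfrak s|^2\ge|v|^2+|\tau(u)|^2$. If $\mathfrak s=0$, then $v=0$, so $u^{r-1}\in H^0(J')_+$. Also $\tau(u)=0$, so (3) gives $u^{r-1}=0$. Thus $u=0$. ∎

### 4.3. Local structure of $\mathcal A$

Take a chart (2), centred at $m$. For each $q\in R$ we define a coordinate $w_q$ and a two-dimensional space $Z_q$.

*Ramond boundary node.* Let $w_q=(w',w'')\in\mathbb R^2$ be the averages of $u/e$ over fixed small circles $|x|=\epsilon$ and $|y|=\epsilon$. They are equal when $s>0$. When $s=0$ they are the values at the two half-nodes, and $\Phi_q=(w'')^r-(w')^r$. Since $r$ is odd, $\Phi_q\ge0$ means $w'\le w''$. Put
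$$Z_q=\{(s,t,t):0\le s<1,\ t\in\mathbb R\}\ \cup\ \{(0,w',w''):w'\le w''\}.$$

*Contracted boundary.* Let $w_q\in\mathbb C$ be the average of $u/e_0$ over a fixed small circle $|x|=\epsilon$. When $s>0$ on the ray $\zeta$, reality of $u$ gives $w_q\in\zeta\mathbb R$. When $s=0$, the two residues are $iw_q^r$ and its conjugate, so $\Phi_q=2\operatorname{Im}w_q^r$. Put
$$Z_q=\bigcup_{\zeta\in\mu_r}\{(s\zeta,t\zeta):0\le s<1,\ t\in\mathbb R\}\ \cup\ \{(0,w):\operatorname{Im}w^r\ge0\}.$$

**Lemma 5.** After shrinking $U$, there is a homeomorphism over $U$
$$\mathcal A|_U\cong U_0\times(-1,1)^L\times[0,1)^H\times\mathbb R^p\times\prod_{q\in R}Z_q$$
for some $p$. Its fibre coordinates are linear in $(u,v)$ and include the $w_q$.

*Proof.* Let $A'$ be the vector space of all solutions $(u,v)$ on $C'_m$, with no inequalities imposed. By (4), the map $(w_q)_{q\in R}:A'\to(\mathbb R^2)^R$ is onto.

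Complete it to a linear isomorphism by $p$ further functionals. These can be chosen among the components of $v$ and the components of values of $u$ at points away from nodes and bubbles. They extend continuously over the chart, compatibly with all orthants.

Fix an orthant and a subset $T\subset R$. Over the closed locus where $s_q=0$ for all $q\in T$, consider the solutions on the normalization at $T$. By §4.1 they form a vector bundle $A_T$. On this bundle, $w_q$ takes values in a plane for $q\in T$, and in a fixed line for $q\notin T$.

Our functionals give a linear isomorphism on the fibre of $A_T$ at $m$. They therefore trivialize $A_T$ near $m$. The subsets $\{\Phi_q\ge0\text{ for }q\in T\}\subset A_T$ form a finite closed cover of $\mathcal A|_U$. They map homeomorphically onto the corresponding pieces of the stated product, and the maps agree on overlaps. ∎

### 4.4. The fundamental class of $\mathcal A$

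From now on we restrict to $X\setminus\partial_+X$. Let $\mathcal A^\circ\subset\mathcal A$ be the part over surfaces with no real Ramond node. It is the total space of the vector bundle $A=A_S$. Its dimension is
$$\delta=n+\operatorname{rk}E-\rho.$$

By Serre duality, the complex $E^\vee\to A^\vee$ computes $\mathbb W$. Hence
$$\det\mathbb W\otimes\det A^\vee\cong\det E^\vee.$$
Identify orientations of dual spaces using dual bases. Theorem A and the orientation of $E$ then orient $\mathcal A^\circ$, with base directions first. This orientation is compatible with adding a common complex summand to $A$ and $E$.

Let $Z_q^\circ=Z_q\cap\{s>0\}$. It is one half-plane, or a union of $r$ half-planes. Orient each of them by the coordinates $(s,t)$.

**Lemma 6.** In the chart of Lemma 5, the orientation of $\mathcal A^\circ$ is the product orientation, up to one overall sign.

*Proof.* The connected components of $\mathcal A^\circ|_U$ are indexed by a choice of ray at each contracted boundary. It suffices to compare two components whose rays differ at a single node $q$. We compare them at a point of their common boundary where $q$ is the only node.

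The underlying nodal curve $C$ is the same for every ray. So is the element of $\operatorname{or}(Q)$ determined by $ds_q/s_q$ and the other base coordinates, and so is the number of pairs.

Now let $\zeta$ range over the whole unit circle. Let $S_\zeta$ be the real line bundle on $C$ obtained from $S'$ by gluing $\zeta e_0$ to its conjugate. Put $J_\zeta=S_\zeta^{-1}\otimes\omega_C$. For $\zeta\in\mu_r$ these are the spin bundles on the $r$ faces. Lemma 1 does not require the $r$-th root condition.

Orient the real part of
$$J_\zeta\otimes Q^{-1}=S_\zeta^{-1}\otimes\omega_{C,\log}^{-1}$$
as before along $\partial\Sigma$, and by $(\zeta e_0\otimes i\,dx/x)^{-1}$ at $q$. Lemma 1 gives bijections $\operatorname{or}(Q)\to\operatorname{or}(J_\zeta)$ that are continuous in $\zeta$. For $\zeta\in\mu_r$ they equal $o$, by the continuity of Lemma 1 in the smoothing family.

We therefore obtain an orientation of
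$$A_{S_\zeta}=\{w_q\in\zeta\mathbb R\}\subset A_{\{q\}}$$
that is continuous in $\zeta\in S^1$. The coordinate $w_q/\zeta$ and the remaining fibre coordinates give a second continuous orientation. Since $S^1$ is connected, the ratio of the two is constant. ∎

**Lemma 7.** There is a unique class $[\mathcal A]\in H^{BM}_\delta(\mathcal A;\mathbb Q)$ that restricts to the fundamental class of $\mathcal A^\circ$.

*Proof.* We first show that the orientation class of $Z_q^\circ$ extends uniquely to $H_2^{BM}(Z_q)$.

For a Ramond boundary node, $Z_q$ is two half-planes glued along their boundary line. It is a plane, so the claim holds.

For a contracted boundary, the boundary of the oriented half-planes is, up to one sign,
$$\sum_{\zeta\in\mu_r}[\zeta\mathbb R],$$
where $\zeta\mathbb R$ is oriented by $\zeta$.

- If $r$ is even, the terms for $\zeta$ and $-\zeta$ cancel.
- If $r$ is odd, the sum consists of outward rays at the even multiples of $\pi/r$ and inward rays at the odd multiples. This is exactly the oriented boundary of $\{\operatorname{Im}w^r\ge0\}$.

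In both cases the orientation class extends to a cycle. The extension is unique, because the $r$ sectors of $\{\operatorname{Im}w^r\ge0\}$ have distinct boundary rays, so no nonzero cycle is supported on them.

Lemmas 5 and 6 and the Künneth formula now give existence and uniqueness in each chart. By uniqueness, the local classes are invariant under the isotropy groups and agree on overlaps. We push them to the coarse space with the usual weights $1/|G|$. On a space of dimension $\delta$, Borel–Moore classes of degree $\delta$ form a sheaf [Br, Ch. V]. So the local classes glue. ∎

### 4.5. The virtual class

By Lemma 4, the Thom class of $E$ pulls back under $\mathfrak s$ to a class supported on $X\setminus\partial_+X$. Define
$$[X]^{\rm vir}=\mathfrak s^*\mathrm{Th}(E)\cap[\mathcal A]\ \in\ H^{BM}_{n-\rho}(X\setminus\partial_+X;\mathbb Q).$$
Our sign convention is that a transverse zero set $Z$ is oriented by $TZ\oplus E=T\mathcal A$.

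*Independence of choices.* Given two obstruction data, take the orthogonal sum $E_0\oplus E_1$ with
$$\iota_t=(1-t)\iota_0+t\iota_1,\qquad t\in\mathbb R.$$
Condition (3) holds for every $t$. Lemmas 4–7 apply with $t$ as an extra base coordinate. They give a Borel–Moore class on $(X\setminus\partial_+X)\times\mathbb R$ whose restriction to each slice is the virtual class for $\iota_t$. So that class is independent of $t$.

At $t=0$, the thickened space is the total space of $E_1$ over $\mathcal A_0$, and the section is $(\mathfrak s_0,v_1)$. By multiplicativity of Thom classes, it defines the class of the first datum. At $t=1$ we obtain the class of the second.

*Property 1.* On the stated open set, $H^1(J)=H^0(S)^\vee=0$. So $\mathbb W$ is a vector bundle, and $A\to E$ is injective with cokernel $\mathbb W^\vee$. Moreover $\langle v,\tau(u)\rangle=0$. Hence $v+t\tau(u)$, for $0\le t\le1$, vanishes only on the zero section. At $t=0$ it is the inclusion of $A$ in $E$. The resulting class is the Poincaré dual of the Euler class of $E/A\cong\mathbb W$, with the orientation of Theorem A.

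*Property 2.* The illegal twist of an NS node is even and at most $r-2$, so it is at most $2(\lfloor r/2\rfloor-1)$. At the top level there are therefore no high nodes. Since $X$ is compact, the class lies in ordinary homology. This proves Theorem B. ∎

## 5. Proof of Proposition C

Take $g=1$, $k=0$, and one unpaired internal marking $z$, of twist 0. Then $n=2$ and $\rho=0$.

Consider a generic point of $M$. Suppose its component $c$ has genus $g_c$ and $\nu_c$ paired markings. Then
$$\sum_c(2g_c-2+\nu_c)=0,$$
and each component not containing $z$ contributes a positive term. So the component containing $z$ is one of the following:

(i) a cylinder with no other marking;

(ii) a disk with exactly one paired marking, which is a boundary marking by (1);

(iii) a disk with one pair, of twists $a$ and $r-2-2a$, where $0\le a\le\mathfrak h$.

In case (iii) there are no other components. Call the corresponding part of the moduli space $D_a$.

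**A section of $\mathbb L^{\otimes2}$ outside the interiors of the $D_a$.** In case (i), use a flat coordinate $\chi$ on the cylinder in which the boundary is horizontal. In case (ii), use the coordinate $\chi$ on the upper half-plane with the boundary marking at infinity. In both cases $(d\chi)^2$ defines a ray in $\mathbb L^{\otimes2}$.

This ray extends continuously when the cylinder degenerates to a strip, to a half-infinite or infinite cylinder, or to a half-plane containing $z$. It depends only on the irreducible component containing $z$ and its special points. It therefore respects the identifications defining $X$. We obtain a nowhere-zero section outside the interiors of the $D_a$.

**The degree on $D_a$.** Normalize the disk as the upper half-plane, with the paired internal marking at $i$ and the boundary marking at infinity. The position of $z$ identifies the coarse space of $D_a$ with the closed half-plane together with a semicircle at infinity. The generic isotropy group is trivial.

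The form $\beta=dz/(1+z^2)$ trivializes $\mathbb L$ in the interior, including at the nodal point $z=i$, and its ray extends to the boundary. Along the real line, our ray is that of $dz^2$, which is also that of $\beta^2$. Along the semicircle $\arg z=\theta\in[0,\pi]$, the component containing $z$ is a strip. There our ray is that of $(dz/z)^2$, which is the ray of $e^{2i\theta}\beta^2$. So $\mathbb L^{\otimes2}$ has relative degree $\pm1$ on $D_a$.

**The signs.** On the interior of $D_a$ we have $H^0(S)=0$ and $\mathbb W=0$. By Theorem B(1), the virtual class there is the fundamental class, with the orientation of Theorem A.

That orientation depends only on the smooth marked disk, the graded real line bundle $J$, and the number of pairs. Here $J\cong\mathcal O(-1)$, with a grading that alternates at the single boundary marking. This graded bundle is unique up to isomorphism, so the sign is the same for every $a$.

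There are $\mathfrak h+1=\lfloor r/2\rfloor$ values of $a$. Hence $2\langle\tau_1^0\rangle_1=\pm\lfloor r/2\rfloor$. ∎
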